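\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bext}{Bext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{A short proof that $B_1$-groups need not be $B_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two standard extensions of the notion of a Butler group to
infinite rank, the $B_1$-groups and the $B_2$-groups. Shelah and
Str\"ungmann showed that they consistently differ: after adding
$\kappa\geq\aleph_4$ Cohen reals to a model of GCH, with $\kappa$
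regular, a group defined from these reals is $B_1$ but not $B_2$. We
give a short proof for the same group, with no partition theorem and no
$\Delta$-systems. It works over any ground model and for every
$\kappa\geq\aleph_2$, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Butler groups of infinite rank form a part of abelian group theory in
which basic questions depend on set theory. In finite rank, the
\emph{Butler groups} are the pure subgroups of finite rank completely
decomposable groups. Bican and Salce \cite{BS} extended this class in two
ways. The $B_1$-groups are defined by the splitting of balanced
extensions, and the $B_2$-groups by the existence of a filtration. They
proved that $B_2$ implies $B_1$, and that the converse holds for
countable groups. The converse remains true in cardinality $\aleph_1$
(see \cite{AH}, \cite{DHR}), and Fuchs and Magidor \cite{FM} obtained it
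in all cardinalities from $V=L$.

Shelah and Str\"ungmann \cite{SS} showed that the converse is not
provable in ZFC. They add $\kappa$ Cohen reals to a model of GCH, where
$\kappa\geq\aleph_4$ is regular, and define from these reals a
$B_1$-group $H$ which is not $B_2$. Str\"ungmann \cite{St} later studied
endomorphism rings of such groups, in a model with
$2^{\aleph_0}=\aleph_4$. The hard part of \cite{SS} is to prove that $H$
is $B_1$. A forcing condition is attached to each pair of Cohen reals,
the Erd\H{o}s--Rado theorem for quadruples is used to arrange these
conditions into a two-dimensional $\Delta$-system, and a series of
amalgamation arguments follows.

We replace all of this by Proposition \ref{glue}, whose proof takes two
paragraphs. A balanced extension gives a family of functions, defined on
the Cohen reals, any two of which disagree at finitely many places. We
record only \emph{where} the first $\aleph_1$ of them disagree. Some
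Cohen real is generic over this record, and comparison with that single
real shows that uncountably many of the functions agree outside one
finite set. Neither GCH nor regularity is needed, and $\aleph_2$ Cohen
reals suffice. For the proof that $H$ is not $B_2$ we use two subgroups
of finite rank in place of a closed unbounded set.

Several ingredients are taken from earlier work. The group $H$, the
correction of finitely many congruences by torsion elements, the plan of
treating an uncountable subfamily first, and the kind of element that
refutes $B_2$ are all from \cite{SS}. Proposition \ref{glue} is an
analogue of the theorem of Kamo \cite{Ka} that coherent families indexed
by ${}^\omega\omega$ are trivial after adding $\aleph_2$ Cohen reals; see
also \cite[Section 3]{BHL}, where a version of Kamo's theorem is proved
with two-dimensional $\Delta$-systems. Passing to an intermediate model
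is a standard technique for Cohen extensions. Lemma \ref{hill} is the
finite case of Hill's method of closed sets \cite{Hi}, which was applied
to Butler groups in \cite{AH}. We prove everything we need from these
sources, so the Main Theorem depends only on textbook facts.

All groups are abelian. We write $\langle h\rangle_*$ for the pure
subgroup generated by an element $h$ of a torsion-free group, and $T_p$
for the $p$-component of a torsion group $T$. ``Almost all'' means all
but finitely many. Our reference for forcing is \cite{K}.

\section{Butler groups of infinite rank}

Let $B$ be torsion-free. An exact sequence $0\to T\to G\to B\to 0$ is
\emph{balanced} if every homomorphism from a torsion-free group of rank
one into $B$ lifts to $G$. The equivalence classes of these sequences
form the group $\Bext^1(B,T)$.

\begin{definition}\label{butler}
A torsion-free group $B$ is
\begin{enumerate}
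\item a \emph{$B_1$-group} if $\Bext^1(B,T)=0$ whenever $T$ is torsion;
\item a \emph{$B_2$-group} if it has a continuous ascending chain of pure
subgroups $(B_\xi)_{\xi\leq\lambda}$ with $B_0=0$, $B_\lambda=B$ and
$B_{\xi+1}=B_\xi+C_\xi$ for $\xi<\lambda$, where each $C_\xi$ is a Butler
group of finite rank.
\end{enumerate}
\end{definition}

We need only one property of $B_2$-groups.

\begin{lemma}\label{hill}
Every $B_2$-group is the union of a family of pure subgroups of finite
rank which is closed under finite sums.
\end{lemma}

\begin{proof}
Take a chain as in Definition \ref{butler}. For finite
$S\subseteq\lambda$ put $C(S)=\sum_{\xi\in S}C_\xi$, and call $S$
\emph{closed} if $C_\xi\cap B_\xi\subseteq C(S\cap\xi)$ for all
$\xi\in S$. A finite union of closed sets is closed. So it suffices to
show that the groups $C(S)$, for $S$ closed, are pure and cover $B$.

We prove purity by induction on $|S|$, the empty case being clear. Let
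$\xi=\max S$, and note that $S\cap\xi$ is closed. Suppose that $h\in B$
and $kh\in C(S)$ with $k\geq1$. Since $B_{\xi+1}$ is pure, $h=b+c$ with
$b\in B_\xi$ and $c\in C_\xi$. Then
\[
kb\in C(S)\cap B_\xi=C(S\cap\xi)+(C_\xi\cap B_\xi)=C(S\cap\xi).
\]
By induction $b\in C(S\cap\xi)$, so $h\in C(S)$.

Next we show by induction on $\xi$ that each element of $B_\xi$ lies in
$C(S)$ for some closed $S\subseteq\xi$. Only the successor step needs
proof. Let $h=b+c$ with $b\in B_\xi$ and $c\in C_\xi$. Taking a finite
union, we find a closed $S\subseteq\xi$ such that $C(S)$ contains $b$ and
a maximal independent subset of $C_\xi\cap B_\xi$. By purity it contains
$C_\xi\cap B_\xi$. Hence $S\cup\{\xi\}$ is closed, and
$h\in C(S\cup\{\xi\})$.
\end{proof}

\section{The Cohen model}\label{forcing}

Let $M$ be a countable transitive model of ZFC and let
$\kappa\geq\aleph_2$ be a cardinal of $M$. Let $\PP$ be the forcing by
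finite partial functions from $\kappa\times\omega$ to $2$, let $\GG$ be
$\PP$-generic over $M$, and put $M^*=M[\GG]$. As $\PP$ is c.c.c., $M$ and
$M^*$ have the same cardinals. For $\alpha<\kappa$ define
\[
\eta_\alpha(n)=\Bigl(\bigcup\GG\Bigr)(\alpha,n),\qquad
A_\alpha=\{n\in\omega:\eta_\alpha(n)=1\}.
\]
By density the sets $A_\alpha$ are \emph{independent}: for disjoint
finite $I,J\subseteq\kappa$, infinitely many $n$ belong to all $A_\alpha$
with $\alpha\in I$ and to no $A_\alpha$ with $\alpha\in J$.

For $\beta<\kappa$ let $\GG_\beta$ consist of the conditions in $\GG$
whose domains miss $\{\beta\}\times\omega$, and put
$M_\beta=M[\GG_\beta]$. By the product lemma
\cite[Chapter VIII, \S\S1--2]{K}, $M^*=M_\beta[\eta_\beta]$, and
$\eta_\beta$ is generic over $M_\beta$ for the countable forcing
${}^{<\omega}2$. The following facts are standard.

\begin{lemma}\label{cohen}
Let the sets $E,X,D,Z$ below belong to $M^*$, where all cardinalities are
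computed.
\begin{enumerate}
\item If $S\in M$ is infinite and $E\subseteq S$, then $E\in M_\beta$ for
all $\beta<\kappa$ outside a set of size at most $|S|$.
\item If $X\subseteq\omega_1$ is uncountable and $\beta<\kappa$, then $X$
has an uncountable subset which belongs to $M_\beta$.
\item If $D\subseteq\omega$ belongs to $M_\beta$ and $D\cap A_\beta$ is
finite, then $D$ is finite.
\item If $Z\subseteq\kappa$ is uncountable, then
$\bigcup_{\alpha\in Z}A_\alpha$ is cofinite in $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a name $\tilde E$ for $E$. In $M$, choose for each $s\in S$ a
maximal antichain of conditions deciding $s\in\tilde E$. These antichains
are countable, so together they mention at most $|S|$ ordinals
$\beta<\kappa$. For any other $\beta$, we can compute $E$ from them and
$\GG_\beta$.

(2) Let $\tilde X\in M_\beta$ be a ${}^{<\omega}2$-name for $X$. Then $X$
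is the union of the sets
$\{\alpha<\omega_1:\eta_\beta{\restriction}k\Vdash\alpha\in\tilde X\}$
for $k\in\omega$. Each belongs to $M_\beta$, and one is uncountable.

(3) If $D$ is infinite, then for each $k$ the conditions taking the value
$1$ at a point of $D$ above $k$ form a dense set in $M_\beta$.

(4) By (1), the complement of the union belongs to $M_\beta$ for some
$\beta\in Z$. It misses $A_\beta$, so it is finite by (3).
\end{proof}

From now on we work in $M^*$. The next proposition is the main step.

\begin{proposition}\label{glue}
Let $K_n$ $(n\in\omega)$ be nonempty sets, and let
$f_\alpha\in\prod_{n\in A_\alpha}K_n$ for $\alpha<\kappa$. Suppose that
\[
d(\alpha,\beta)=\{n\in A_\alpha\cap A_\beta:f_\alpha(n)\neq f_\beta(n)\}
\]
is finite for all $\alpha,\beta<\kappa$. Then there is
$f\in\prod_{n\in\omega}K_n$ such that, for each $\gamma<\kappa$, we have
$f_\gamma(n)=f(n)$ for almost all $n\in A_\gamma$.
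\end{proposition}

\begin{proof}
Since $\kappa\geq\aleph_2$, Lemma \ref{cohen}(1) gives $\beta<\kappa$
such that $M_\beta$ contains the set
\[
E=\{(\alpha,\alpha',n)\in\omega_1\times\omega_1\times\omega:
n\in d(\alpha,\alpha')\}.
\]
There are only countably many finite subsets of $\omega$, so
$d(\alpha,\beta)$ has a constant value $e$ for $\alpha$ in some
uncountable $Y\subseteq\omega_1$. By Lemma \ref{cohen}(2) we may take
$Y\in M_\beta$. The set
\[
D=\bigcup_{\alpha,\alpha'\in Y}d(\alpha,\alpha')
\]
is computed from $E$ and $Y$, so it belongs to $M_\beta$. If
$n\in A_\beta\setminus e$, then every $f_\alpha$ with $\alpha\in Y$ that
is defined at $n$ takes the value $f_\beta(n)$ there. Thus
$D\cap A_\beta\subseteq e$, and $D$ is finite by Lemma \ref{cohen}(3).
By the definition of $D$ we can choose $f\in\prod_nK_n$ with
$f(n)=f_\alpha(n)$ whenever $\alpha\in Y$ and $n\in A_\alpha\setminus D$.

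Now let $\gamma<\kappa$. Again $d(\alpha,\gamma)$ has a constant value
$e'$ for $\alpha$ in some uncountable $Z\subseteq Y$. By Lemma
\ref{cohen}(4), almost every $n\in A_\gamma$ lies in
$A_\alpha\setminus(D\cup e')$ for some $\alpha\in Z$. For such $n$ we
have $f_\gamma(n)=f_\alpha(n)=f(n)$.
\end{proof}

\section{The $B_1$-group $H$}

Fix primes $p_0<p_1<\cdots$. The following group is the one introduced in
\cite{SS}.

\begin{definition}\label{group}
Let $W$ be the $\Q$-vector space with basis
$\{x_n:n\in\omega\}\cup\{y_\alpha:\alpha<\kappa\}$. Let $H$ be the
subgroup of $W$ generated by this basis and the elements
\[
z_{\alpha,n}=p_n^{-1}(y_\alpha-x_n)\qquad(\alpha<\kappa,\ n\in A_\alpha).
\]
\end{definition}

On these generators, $H$ is presented by the relations
\begin{equation}\label{rel}
p_nz_{\alpha,n}=y_\alpha-x_n\qquad(\alpha<\kappa,\ n\in A_\alpha).
\end{equation}
Indeed, take any integral relation among the generators, and let
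$c_{\alpha,n}$ be the coefficient of $z_{\alpha,n}$. The
$y_\alpha$-coordinate shows that $\sum_nc_{\alpha,n}/p_n\in\Z$, so $p_n$
divides $c_{\alpha,n}$ for each $n$. Hence \eqref{rel} reduces the
relation to one among the basis vectors, which is trivial.

\begin{mtheorem}\label{main}
Let $M^*$ be obtained by adding $\kappa\geq\aleph_2$ Cohen reals to a
model $M$ of ZFC. In $M^*$, the group $H$ is $B_1$ and is not $B_2$.
Consequently, if ZFC is consistent, then so is ZFC together with the
existence of a $B_1$-group that is not a $B_2$-group.
\end{mtheorem}

The two assertions about $H$ are Theorems \ref{main1} and \ref{main2}.

\begin{theorem}\label{main1}
In $M^*$ we have $\Bext^1(H,T)=0$ for every torsion group $T$.
\end{theorem}

\begin{proof}
Let $0\to T\to G\overset{\varphi}{\to}H\to0$ be balanced exact, with
$T\subseteq G$ torsion. Choose $g_\alpha\in G$ with
$\varphi(g_\alpha)=y_\alpha$, and put
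\[
K_n=\{u+p_nG:u\in G,\ \varphi(u)=x_n\},\qquad
f_\alpha(n)=g_\alpha+p_nG\quad(n\in A_\alpha).
\]
If $w$ is a preimage of $z_{\alpha,n}$, then $g_\alpha-p_nw$ is a
preimage of $x_n$. Thus $f_\alpha(n)\in K_n$.

We check the hypothesis of Proposition \ref{glue}. Let
$\alpha\neq\beta$. As the sequence is balanced, the inclusion of
$R=\langle y_\alpha-y_\beta\rangle_*$ in $H$ lifts to $\rho:R\to G$. Then
\[
g_\alpha-g_\beta=\rho(y_\alpha-y_\beta)+t\quad\text{for some }t\in T.
\]
For $n\in A_\alpha\cap A_\beta$ we have
$y_\alpha-y_\beta=p_n(z_{\alpha,n}-z_{\beta,n})\in p_nR$. Also
$t\in p_nT$ unless $p_n$ divides the order of $t$. So
$f_\alpha(n)=f_\beta(n)$ for almost all $n\in A_\alpha\cap A_\beta$.

Proposition \ref{glue} now provides preimages $u_n$ of $x_n$ such that,
for every $\alpha$, the set
\[
N_\alpha=\{n\in A_\alpha:g_\alpha-u_n\notin p_nG\}
\]
is finite. We remove these exceptions, using that $T_q$ is
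$p$-divisible for primes $q\neq p$. For $n\in N_\alpha$, the fact that
$f_\alpha(n)\in K_n$ gives
\[
g_\alpha-u_n\in T+p_nG=T_{p_n}+p_nG.
\]
Choose $t_{\alpha,n}\in T_{p_n}$ with
$g_\alpha-u_n-t_{\alpha,n}\in p_nG$, and put
$g'_\alpha=g_\alpha-\sum_{n\in N_\alpha}t_{\alpha,n}$. Since
$t_{\alpha,m}\in p_nG$ for $m\neq n$, there is for \emph{every}
$n\in A_\alpha$ an element $w_{\alpha,n}\in G$ with
\[
p_nw_{\alpha,n}=g'_\alpha-u_n.
\]
By the presentation \eqref{rel}, the assignments $x_n\mapsto u_n$,
$y_\alpha\mapsto g'_\alpha$, $z_{\alpha,n}\mapsto w_{\alpha,n}$ define a
homomorphism $\psi:H\to G$. The map $\varphi\psi$ fixes all $x_n$ and
$y_\alpha$, so it is the identity, because $H$ is torsion-free. Thus the
sequence splits.
\end{proof}

\section{Why $H$ is not $B_2$}

This part uses only that $\kappa$ is uncountable and that the sets
$A_\alpha$ are independent.

\begin{theorem}\label{main2}
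In $M^*$, the group $H$ is not a $B_2$-group.
\end{theorem}

\begin{proof}
Suppose that it is. By Lemma \ref{hill} there are subgroups $L_\alpha$
$(\alpha<\kappa)$ of finite rank such that $y_\alpha\in L_\alpha$ and all
sums $L_\alpha+L_\beta$ are pure in $H$. Let $U_\alpha$ be a finite subset
of the basis of $W$ whose rational span contains $L_\alpha$. Choose
$\alpha<\kappa$ with $y_\alpha\notin\bigcup_{\beta<\omega}U_\beta$, and
then $\beta<\omega$ with $y_\beta\notin U_\alpha$. Note that
$\alpha\neq\beta$, since $y_\alpha\in U_\alpha$. By independence there is
$n\in A_\alpha\cap A_\beta$ such that $x_n\notin U_\alpha$, and such that
$n\notin A_\gamma$ whenever $y_\gamma\in U_\alpha\setminus\{y_\alpha\}$.

Define a linear map $\sigma:W\to\Q$ by
\[
\sigma(x_n)=1,\qquad\sigma(x_m)=0\quad(m\neq n),\qquad
\sigma(y_\gamma)=\eta_\gamma(n)\quad(\gamma<\kappa).
\]
It sends each generator $z_{\gamma,n}$ to $0$, and each generator
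$z_{\gamma,m}$ with $m\neq n$ into $p_m^{-1}\Z$. So every element of
$\sigma(H)$ has denominator prime to $p_n$.

The element $p_n^{-1}(y_\alpha-y_\beta)=z_{\alpha,n}-z_{\beta,n}$ lies in
$H$. By purity it equals $a+b$ for some $a\in L_\alpha$ and
$b\in L_\beta$. As $y_\alpha\notin U_\beta$, the $y_\alpha$-coordinate of
$a$ is $1/p_n$. But $\sigma(y_\alpha)=1$, and $\sigma$ vanishes on
$U_\alpha\setminus\{y_\alpha\}$ by the choice of $n$. Hence
$\sigma(a)=1/p_n$, a contradiction.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
Adding $\aleph_2$ Cohen reals to a model of GCH gives a $B_1$-group of
cardinality $\aleph_2=2^{\aleph_0}$ that is not $B_2$. The bound
$\kappa\geq\aleph_2$ cannot be lowered, since every $B_1$-group of
cardinality at most $\aleph_1$ is $B_2$ \cite{DHR}.
\end{remark}

\end{document}
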